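\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CJ}{\mathcal J}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

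\title[Random orthogonal polynomials with non-convex weights]{Real roots of random orthogonal polynomials with non-convex and slowly decaying weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_n=\sum_{k=0}^n\xi_kp_k$, where the $p_k$ are orthonormal for a weight $e^{-2Q}$ on the real line and the $\xi_k$ are i.i.d.\ with mean zero and variance one. We prove that $P_n$ has $n/\sqrt3+o(n)$ real roots, almost surely and in mean, whenever $Q$ is a convex function of $\log|x|$ near $\pm\infty$ and $Q(x)/\log^2|x|\to\infty$. This includes the Freud weights of every positive exponent. For $Q\asymp|x|^\lambda$ no convexity is needed, provided the second differences of $Q$ at scale $|x|^{1-\lambda}$ tend to zero. Both thresholds are sharp: the law fails for some $Q\sim\tau\log^2|x|$ with $\tau$ arbitrarily large, and for some $Q=x^2+O(1)$. The main tool is a form of bulk universality that is uniform in the measure. It follows from a characterization of the sine in the Laguerre--P\'olya class.
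\end{abstract}
\maketitle

\section{Introduction and main results}

The number of real roots of a random polynomial has been studied since the work of Bloch and P\'olya, Littlewood and Offord, and Kac. It depends strongly on the basis in which the polynomial is expanded. For monomials with standard Gaussian coefficients its mean is $(2/\pi+o(1))\log n$ \cite{Kac}. For orthogonal polynomials, a positive proportion of the roots is real.

Let $d\mu=w\,dx$ be a nonzero positive measure on $\R$ with finite moments, and let $p_0,p_1,\dots$ be its orthonormal polynomials. We study
\[
P_n(x)=\sum_{k=0}^n\xi_kp_k(x),
\]
where the $\xi_k$ are independent real random variables. Let $N_n(I)$ be the number of roots of $P_n$ in $I$, counted with multiplicity, with $N_n=0$ if $P_n\equiv0$. Our main interest is in exponential weights $w=e^{-2Q}$, such as the following.
\begin{enumerate}
\item[(E1)] Freud weights: $Q(x)=c|x|^\lambda$ with $c,\lambda>0$. The Hermite weight has $\lambda=2$.
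\item[(E2)] Weights that decay more slowly than all of these: $Q(x)=\log^\gamma(1+|x|)$ with $\gamma>1$.
\item[(E3)] Oscillating weights: $Q(x)=x^2(2+\sin\sqrt{|x|})$, or $Q(x)=x^2+\varphi(x)$ with $\varphi$ bounded and uniformly continuous.
\end{enumerate}

The relation $\E N_n(\R)=n/\sqrt3+o(n)$ has been established in several settings.
\begin{itemize}
\item For Gaussian coefficients it is due to Das \cite{Das} for the Legendre weight, to Lubinsky, Pritsker and Xie \cite{LPX1} for a wide class of compactly supported measures, and to Pritsker and Xie \cite{PX} for Freud weights with $\lambda>1$.
\item Lubinsky, Pritsker and Xie \cite{LPX2} treated Gaussian coefficients and even weights in the Levin--Lubinsky class $\mathcal F(C^2)$ \cite{LL} for which $xQ'(x)/Q(x)$ has a limit in $(1,\infty]$. In this class $Q$ is convex, $Q\ge Q(0)=0$, and $xQ'(x)/Q(x)\ge\Lambda>1$. There are further regularity conditions that we do not need.
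\item Do, O.~Nguyen and Vu \cite{DNV} allowed coefficients with bounded $(2+\ep_0)$-moments, for compactly supported measures. In that setting Aguirre, H.~Nguyen and Wang \cite{ANW} obtained almost sure convergence on interior intervals, under boundedness or log-Sobolev assumptions on the coefficients.
\end{itemize}
Our starting point is the following theorem of Do, Lubinsky, H.~Nguyen, O.~Nguyen and Pritsker.

\begin{theorem}[{\cite[Theorem 1.4]{DLNNP}}]\label{thm:old}
Let $e^{-Q}\in\mathcal F(C^2)$ be even, with $xQ'(x)/Q(x)\to\alpha\in(1,\infty)$ as $x\to\infty$. Let the $\xi_k$ have mean $0$, variance $1$ and uniformly bounded $(2+\ep_0)$-moments. Then $\E N_n(\R)/n\to1/\sqrt3$. For $[a,b]\subset(-1,1)$ one also has $\E N_n(a_n[a,b])/n\to\mu_\alpha([a,b])/\sqrt3$, where $a_n$ is the Mhaskar--Rakhmanov--Saff number and $\mu_\alpha$ is the Ullman distribution.
\end{theorem}

This covers (E1) only for $\lambda>1$, and it covers neither (E2) nor (E3). We determine how slowly $Q$ may grow and how fast it may oscillate.

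\begin{definition}[Weight classes $\CA$ and $\CB$]\label{def:classes}
Let $Q:\R\to\R$ be continuous. We write $Q\in\CA$ if
\begin{enumerate}
\item[(A1)] the functions $u\mapsto Q(e^u)$ and $u\mapsto Q(-e^u)$ are convex for large $u$;
\item[(A2)] $Q(x)/\log^2|x|\to\infty$ as $|x|\to\infty$.
\end{enumerate}
We write $Q\in\CB$ if, for some $\lambda>0$,
\begin{enumerate}
\item[(B1)] $Q(x)\asymp|x|^\lambda$ for large $|x|$;
\item[(B2)] $\sup_{|h|\le|x|^{1-\lambda}}|Q(x+h)-2Q(x)+Q(x-h)|\to0$ as $|x|\to\infty$.
\end{enumerate}
\end{definition}

For differentiable $Q$, condition (A1) says that $xQ'(x)$ is eventually non-decreasing in $|x|$, a condition familiar from weighted potential theory \cite{ST}. Condition (B2) holds if $Q''(x)=o(|x|^{2\lambda-2})$. Neither class requires $Q$ to be even or convex.

On the coefficients we assume
\begin{equation}\label{eq:UI}
\E\xi_k=0,\qquad \E\xi_k^2=1,\qquad \delta_B:=\sup_k\E\big[\xi_k^2\mathbf 1_{|\xi_k|>B}\big]\to0\quad\text{as }B\to\infty.
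\end{equation}
The last condition is automatic if the $\xi_k$ are identically distributed or have uniformly bounded $(2+\ep_0)$-moments. Let $\nu_n(I)$ be the number of zeros of $p_{n+1}$ in $I$, and put
\[
\Delta_n=\frac1n\sup_I\Big|N_n(I)-\frac{\nu_n(I)}{\sqrt3}\Big|,
\]
the supremum being over all intervals, bounded or not. Here is our main result.

\begin{theorem}\label{thm:main}
Let $w=e^{-2Q}$ with $Q\in\CA\cup\CB$, and let the $\xi_k$ be independent and satisfy \eqref{eq:UI}.
\begin{enumerate}
\item[(a)] We have $\E\Delta_n\to0$. In particular, $\E N_n(\R)/n\to1/\sqrt3$.
\item[(b)] If the $\xi_k$ are identically distributed, or have uniformly bounded $(2+\ep_0)$-moments, then $\Delta_n\to0$ almost surely. In particular, $N_n(\R)/n\to1/\sqrt3$ almost surely.
\end{enumerate}
\end{theorem}

If $e^{-Q}\in\mathcal F(C^2)$, then $Q$ is convex, monotone on each half-line and of at least linear growth, so $Q\in\CA$. By (a), the quantity $\E N_n(I)$ is independent of the coefficient laws up to $o(n)$, uniformly in $I$. Together with the Gaussian local law of \cite{LPX2}, this recovers all of Theorem \ref{thm:old}. Checking the examples against Definition \ref{def:classes} gives the next statement.

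\begin{corollary}
Let the $\xi_k$ be i.i.d.\ with mean $0$ and variance $1$. Then $N_n(\R)/n\to1/\sqrt3$ almost surely and in mean for {\rm(E1)} with every $\lambda>0$, for {\rm(E2)} with every $\gamma>2$, and for {\rm(E3)}.
\end{corollary}

The hypotheses on the weight are sharp, already for Gaussian coefficients.

\begin{theorem}\label{thm:sharp}
Let the $\xi_k$ be i.i.d.\ standard Gaussian, and let $w=e^{-2Q}$.
\begin{enumerate}
\item[(a)] For $Q(x)=\tau\arsinh^2x$ and every sufficiently large constant $\tau$,
\[
\liminf_{n\to\infty}\frac{\E N_n(\R)}n\ge\Big(\frac13+\frac1{12\pi^2\tau^2}-Ce^{-2\pi^2\tau}\Big)^{1/2}>\frac1{\sqrt3},
\]
where $C$ is an absolute constant.
\item[(b)] For every $\delta>0$ there is a continuous $Q(x)=x^2+O(1)$ such that
\[
\limsup_{n\to\infty}\frac{\E N_n(\R)}n\ge1-\delta.
\]
\end{enumerate}
\end{theorem}

The function in (a) is smooth and even, it satisfies (A1), and $Q(x)/\log^2|x|\to\tau$. So the infinite limit in (A2) cannot be replaced by any finite lower bound. Part (b) shows that (A1) cannot be dropped, and that the convergence to zero in (B2) cannot be relaxed to boundedness.

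\begin{remark}
We do not obtain a necessary and sufficient condition on an individual weight, and our method gives no rate of convergence. We also do not address the correlation functions studied in \cite{DLNNP}.
\end{remark}

\section{The method of proof and universality near regular zeros}\label{sec:method}

We deduce Theorem \ref{thm:main} from a criterion that involves no growth or convexity assumption.

\begin{definition}[Flat intervals]
A compact interval $I$ is $\ep$-flat if there are $a,b\in\R$ such that one of the following holds:
\begin{enumerate}
\item[(F1)] $|\log w(x)-ax-b|\le\ep$ on $I$;
\item[(F2)] $I=\pm[r,r']$ with $0<r<r'\le er$, and $|\log w(x)-a\log|x|-b|\le\ep$ on $I$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $d\mu=w\,dx$ satisfy the following condition.
\begin{enumerate}
\item[(H)] For each fixed $\ep>0$, all but $o(n)$ zeros of $p_{n+1}$ are covered by $o(n)$ non-overlapping $\ep$-flat intervals.
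\end{enumerate}
Then {\rm(a)} and {\rm(b)} of Theorem \ref{thm:main} hold for independent $\xi_k$ satisfying \eqref{eq:UI}. The measure $\mu$ may depend on $n$.
\end{theorem}

\begin{lemma}\label{lm:classes}
If $Q\in\CA\cup\CB$, then $w=e^{-2Q}$ satisfies {\rm(H)}.
\end{lemma}

These two statements give Theorem \ref{thm:main}. To prove the criterion we rescale around the zeros $x_0<\dots<x_n$ of $p=p_{n+1}$. Since $p$ is orthogonal to polynomials of lower degree,
\begin{equation}\label{eq:orth}
\int\frac{p^2\,d\mu}{x-x_i}=0,\qquad \int\frac{p^2\,d\mu}{(x-x_i)(x-x_l)}=0\quad(i\ne l).
\end{equation}
Hence, for suitable $r_i>0$, the polynomials $e_i=\sqrt{r_i}\,p/(x-x_i)$ form an orthonormal basis of the polynomials of degree at most $n$. For a real polynomial $P=\sum\eta_ie_i$ we put $P^+=\sum|\eta_i|e_i$. It has the same $L^2(\mu)$ norm as $P$.

\begin{definition}[Regular indices]\label{def:regular}
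Let $0<\ep<1/10$ and $L=\lceil1/\ep\rceil$. An index $j\in[L,n-L]$ is $\ep$-regular if the following holds for $I=[x_{j-L},x_{j+L}]$. There are $a,c\in\R$ and $b>0$, with $\dist(c,I)\ge|I|/\ep$, such that
\[
e^{-\ep}\le\Gamma^2w\le e^{\ep}\ \text{ on }I,\qquad\text{where}\quad\Gamma(x)=b\,|x-c|^a\prod_{i\in S}|x-x_i|.
\]
Here $S$ is the set of $i$ for which $x_i$ is outside the component of $\R\setminus\{c\}$ containing $I$.
\end{definition}

\begin{lemma}\label{lm:regular}
Under {\rm(H)}, there are $\ep_n\to0$ such that all but $o(n)$ indices are $\ep_n$-regular.
\end{lemma}

For a regular index $j$ we fix such a $\Gamma$. It extends to a zero-free analytic function on the disc $|x-x_j|<|c-x_j|$. For a polynomial $P$, put
\[
\ell_j=x_{j+1}-x_j,\qquad X(z)=x_j+\ell_jz,\qquad P^{[j]}(z)=\sqrt{\ell_j}\,\frac{P(X(z))}{\Gamma(X(z))}.
\]
The function $P^{[j]}$ is analytic for $|z|<1/\ep$, and its zeros there correspond to those of $P$. The next theorem is the core of the paper.

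\begin{theorem}\label{thm:local}
Consider any sequence of triples $(\mu,n,j)$ in which $j$ is $\ep$-regular and $\ep\to0$. Then the following hold, locally uniformly in $z,z'\in\C$.
\begin{enumerate}
\item[(C1)] {\rm Equal spacing:} for each fixed $i\in\Z$ we have $(x_{j+i}-x_j)/\ell_j\to i$, and $e_{j+i}^{[j]}(z)\to\sinc(z-i)$ up to sign.
\item[(C2)] {\rm Sine kernel:} $\sum_{k=0}^np_k^{[j]}(z)\,p_k^{[j]}(z')\to\sinc(z-z')$.
\item[(C3)] {\rm Delocalization:} $\max_{k\le n}|p_k^{[j]}(z)|\to0$.
\item[(C4)] {\rm Local bound:} for each $R$ there is $C_R$, depending only on $R$, such that eventually every real polynomial $P$ of degree at most $n$ satisfies
\[
\sup_{|z|\le R}|P^{[j]}(z)|^2\le C_R\int_{x_j}^{x_{j+1}}\big(P^2+(P^+)^2\big)\,d\mu.
\]
\end{enumerate}
\end{theorem}

Since the sequence is arbitrary, these statements hold uniformly over all $\ep_n$-regular indices when $\ep_n\to0$. Summing (C4) over these indices gives, for large $n$, the large sieve inequality
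\begin{equation}\label{eq:sieve}
\sum_j\ \sup_{|z|\le R}|P^{[j]}(z)|^2\le2C_R\int P^2\,d\mu.
\end{equation}

\section{Proof ideas and our contributions}

The proof of Theorem \ref{thm:old} rests on an equilibrium measure carried by one interval, on the estimates of \cite{LL,LL2}, and on an anti-concentration bound from inverse Littlewood--Offord theory. The first two tools are not available for our weights, and we avoid the third.

The main new ingredient is Theorem \ref{thm:local}. Obtaining the sine kernel from a normal family and a uniqueness theorem for entire functions is an idea of Lubinsky \cite{Lub}, developed by Avila, Last and Simon \cite{ALS}. Eichinger, Luki\'c, Simanek and Woracek \cite{ELS,ELW} found purely local criteria for a fixed measure at a fixed point. Here the point escapes to infinity, the weight may change by a huge factor between neighboring zeros, and the spacing is not known in advance. We therefore work with $p$ itself and use only \eqref{eq:orth}. These relations force neighboring gaps to be comparable, which gives compactness. They also force every limit to be a sine. The same rigidity statement yields delocalization, without any pointwise bound on the $p_k$.

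On the probabilistic side, we show that the empirical law of the functions $P_n^{[j]}$ converges almost surely to the law of the Gaussian process with covariance $\sinc$. This is the point of view of Angst and Poly \cite{AP} for trigonometric polynomials. For local limits and means under a finite variance in that model, see \cite{IKM,Fl}. The combination of a large sieve inequality with concentration of measure appears in \cite{ANW}. Weak convergence gives only lower bounds on numbers of zeros, but we apply it to both the real and the non-real zeros. The two lower bounds add up to $n-o(n)$, so both are sharp.

The example in Theorem \ref{thm:sharp}(a) comes from random matrix theory. Muttalib, Chen, Ismail and Nicopoulos \cite{MCIN} observed that for log-squared potentials the sine kernel is replaced by a theta function kernel.

\medskip
\textbf{Organization.} Sections \ref{sec:rigid} and \ref{sec:local} prove Theorem \ref{thm:local}. Section \ref{sec:cover} proves Lemmas \ref{lm:regular} and \ref{lm:classes}. Theorem \ref{thm:criterion} is proved in Section \ref{sec:prob} and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

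\medskip
\textbf{Notations.} We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ for $f\ll g\ll f$. We put $\sinc z=\sin(\pi z)/(\pi z)$, $K_n(x,y)=\sum_{k\le n}p_k(x)p_k(y)$ and $f^*(z)=\overline{f(\bar z)}$. A gap is the interval between two consecutive zeros.

\section{Partial proof of Theorem \ref{thm:local}: Rigidity}\label{sec:rigid}

We first extract what \eqref{eq:orth} says about three consecutive gaps.

\begin{lemma}\label{lm:gap}
Let $t_{-1}<t_0<t_1<t_2$, let $h$ be positive and log-concave on $[t_{-1},t_2]$, and put $\rho(t)=h(t)\prod_{i=-1}^2(t-t_i)^2$. Suppose that for $i=-1$ and $i=1$,
\begin{equation}\label{eq:gaphyp}
\int_{t_0}^{t_1}\frac{\rho(t)\,dt}{|t-t_i||t-t_{i+1}|}\le K\int_{t_i}^{t_{i+1}}\frac{\rho(t)\,dt}{|t-t_i||t-t_{i+1}|}.
\end{equation}
Then, with constants depending only on $K$,
\[
t_1-t_0\ll\min(t_0-t_{-1},\,t_2-t_1),\qquad \max_{[t_0,t_1]}h\ll\min_{[t_0,t_1]}h.
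\]
\end{lemma}

\begin{proof}
Write the four points as $-a,\,0,\,b,\,b+c$. The function
\[
k(t)=h(t)(t+a)(b-t)^2(b+c-t)^2
\]
is log-concave on $(-a,b)$, and \eqref{eq:gaphyp} for $i=-1$ reads $\int_0^btk\le K\int_{-a}^0|t|k$.

Suppose that $k(b/2)=e^Tk(0)$ with $T>0$. By log-concavity, $k\ge k(0)$ on $[0,b/2]$, and $k(t)\le k(0)e^{2Tt/b}$ for $t<0$. Hence $b^2/8\le Kb^2/(4T^2)$, so $T^2\le2K$. In all cases, therefore, $k(b/2)\ll k(0)$. This is the first of the bounds
\[
h(b/2)\ll\frac a{a+b}\,h(0),\qquad h(b/2)\ll\frac c{b+c}\,h(b),
\]
and the second follows by symmetry. Multiplying them and using $h(0)h(b)\le h(b/2)^2$, we get $a\gg b$ and $c\gg b$. They also give $\min_{[0,b]}h=\min(h(0),h(b))\gg h(b/2)$. Finally, $h(t)h(b-t)\le h(b/2)^2$ gives $\max_{[0,b]}h\ll h(b/2)$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $(t_i)_{i\in\Z}$ be strictly increasing, with $t_0=0$ and $\sum_{i\ne0}t_i^{-2}<\infty$. Let
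\begin{equation}\label{eq:LP}
A(z)=\kappa\, e^{-az^2+bz}\,z\prod_{i\ne0}\Big(1-\frac z{t_i}\Big)e^{z/t_i},\qquad a\ge0,\quad b\in\R,\quad\kappa\in\R\setminus\{0\}.
\end{equation}
Suppose that $\int A(t)^2(1+t^2)^{-1}dt<\infty$ and that, for some $\beta\ge0$,
\begin{equation}\label{eq:limorth}
\beta+\int_\R\frac{A(t)^2\,dt}{(t-t_i)(t-t_l)}=0\qquad\text{for all }i\ne l.
\end{equation}
Then $A(z)$ is a constant multiple of $\sin(\pi z/t_1)$, and $\beta=0$.
\end{proposition}

\begin{proof}
Implied constants may depend on $A$ and $\beta$.

\emph{Step 1: a lower bound for $A$.} Let $J_i=[t_i,t_{i+1}]$. For $l=i+1$ the integrand in \eqref{eq:limorth} is negative only on $J_i$. Hence
\begin{equation}\label{eq:inout}
\int_{\R\setminus J_i}\frac{A^2\,dt}{|t-t_i||t-t_{i+1}|}\le\int_{J_i}\frac{A^2\,dt}{|t-t_i||t-t_{i+1}|}.
\end{equation}
By \eqref{eq:LP}, removing four consecutive zeros from $A^2$ leaves a function that is log-concave on their convex hull. So Lemma \ref{lm:gap} applies to every gap, with $K=1$. It gives $|J_i|\asymp|J_{i+1}|$, and numbers $m_i>0$ with
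\[
|A(x)|\asymp m_i\,d(x)\qquad(x\in J_i),
\]
where $d(x)$ is the distance from $x$ to the nearest zero.

Since neighboring gaps are comparable, $|t_i|+|t_{i+1}|\ll1+|x|$ for $x\in J_i$. The right side of \eqref{eq:inout} is $\ll m_i^2|J_i|$. For $i\ne0$ the left side is at least the integral over $J_0$, which is $\gg(1+|x|)^{-2}$. Hence $m_i^2\gg(1+|x|)^{-3}$ for all $i$ and all $x\in J_i$.

No factor in \eqref{eq:LP} decreases in modulus when $x$ is replaced by $x+iy$. The factor of the nearest zero is multiplied by at least $|y|/d(x)$. Therefore
\begin{equation}\label{eq:Alower}
|A(x+iy)|\gg|y|\,(1+|x|)^{-3/2}.
\end{equation}

\emph{Step 2: an auxiliary function is constant.} For $z=x+iy$ with $y>0$, put
\[
M(z)=z\Big(\beta+\int_\R\frac{A(t)^2\,dt}{t(t-z)}\Big).
\]
Since $|t/(t-z)|\le|z|/y$, we have $|M(z)|\ll|z|^2/y$. The boundary values of $\Im M$ are $\pi A^2$. By reflection, $M$ extends to an entire function with $M-M^*=2\pi iA^2$. It vanishes at $0$, and by \eqref{eq:limorth} at every other $t_i$. Thus $D=M/A$ is entire and $D-D^*=2\pi iA$. Define
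\[
F=DD^*=D^2-2\pi iM.
\]
By \eqref{eq:Alower}, $|F(z)|\ll(1+|z|)^7|y|^{-4}$ for $y>0$. The same holds for $y<0$, because $F=F^*$. Averaging the subharmonic function $\log|F|$ over circles of radius one gives $|F(z)|\ll(1+|z|)^7$. So $F$ is a polynomial.

As $y\to+\infty$ we have $M(iy)=O(y)$ and $D(iy)=O(1)$, so $\deg F\le1$. On $\R$ we have $F=|D|^2\ge\pi^2A^2$. Hence $F$ is a constant $\gamma^2$ with $\gamma>0$.

\emph{Step 3: conclusion.} Now $D$ has no zeros, and $|D|=\gamma$ on $\R$. So $D=\gamma e^{i\phi}$ with $\phi$ entire and real on $\R$, and $\pi A=\gamma\sin\phi$. Since $|e^{i\phi}|\le1+2|\sin\phi|$ and $A$ has finite order, $\phi$ is a polynomial. All zeros of $A$ are real, so $\phi-\pi k$ has only real zeros for every $k\in\Z$. This forces $\deg\phi=1$, and $A$ has the stated form. Finally $\int\sin^2(\pi t)\,t^{-1}(t-1)^{-1}dt=0$, so $\beta=0$.
\end{proof}

\section{Final piece of proof of Theorem \ref{thm:local}: The scaling limit}\label{sec:local}

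All limits below are along the given sequence. It suffices to show that every subsequence has a further subsequence on which the assertions hold. Put $\psi=p/\Gamma$, and let $I$, $c$, $S$ be as in Definition \ref{def:regular}.

\subsection{Step 1: Compactness}
On the component of $\R\setminus\{c\}$ containing $I$, we use the coordinate $u=\pm\log(|x-c|/|x_j-c|)$, with the sign that makes it increasing. Let $u_i$ be the coordinate of $x_i$ for $i\notin S$, and let $s(t)=2\sinh(t/2)$. Then $x-x_i=|x_j-c|\,e^{\pm(u+u_i)/2}s(u-u_i)$. Hence, as a function of $u$,
\begin{equation}\label{eq:psi}
\psi=\kappa e^{\alpha u}\prod_{i\notin S}s(u-u_i),\qquad(\log|\psi|)''=-\sum_{i\notin S}s(u-u_i)^{-2},
\end{equation}
with real constants $\kappa,\alpha$.

On $I$ we have $|u|\le\ep$. There $dx/du$ is constant up to a bounded factor, $p^2w\asymp\psi^2$, and $s(u-u_i)\asymp u-u_i$ for $x_i\in I$. For four consecutive zeros in $I$, let $h$ be $\psi^2$ divided by the four corresponding factors $s(u-u_i)^2$. By \eqref{eq:psi}, $h$ is log-concave on their convex hull. The second relation in \eqref{eq:orth}, for consecutive zeros, gives \eqref{eq:gaphyp} in the variable $u$ with an absolute constant $K$. So Lemma \ref{lm:gap} applies to every gap in $I$ except the outer two.

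Let $g=u_{j+1}\le\ep$, and take the $h$ that belongs to the gap $[0,g]$. The concave function $\log h$ has bounded oscillation there, so $(\log h)'=O(1/g)$ on $[g/4,3g/4]$. We integrate $(\log h)''$ over this interval and then restore the four removed factors. This gives
\begin{equation}\label{eq:curv}
|(\log|\psi|)'(g/2)|\ll\frac1g,\qquad\sum_{i\notin S}\frac{g^2}{s(g/2-u_i)^2}\ll1.
\end{equation}
Neighboring gaps are comparable and $L\to\infty$. So along a subsequence, $u_{j+i}/g\to t_i$ for every $i\in\Z$, where $(t_i)$ is strictly increasing, $t_0=0$ and $t_1=1$. By \eqref{eq:curv}, $\sum(t_i-\frac12)^{-2}<\infty$.

Fix $R$ and a large $J$. For complex $|v|\le R$, write
\[
\frac{\psi(gv)}{\psi(g/2)}=e^{H_J(v)}\prod_{|i|\le J}\frac{s(gv-u_{j+i})}{s(g/2-u_{j+i})},\qquad H_J(\tfrac12)=0.
\]
By \eqref{eq:curv}, $H_J'(\frac12)=O_J(1)$. Let $c_J\ge0$ be the part of the sum in \eqref{eq:curv} that comes from the remaining zeros. For each of these zeros,
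\[
\frac{s(gv-u_i)}{s(g/2-u_i)}=1+O_R\big(g+g/|u_i|\big).
\]
Hence $H_J''(v)=-c_J+O_R(1/t_J+1/|t_{-J}|)+o(1)$. By a diagonal argument, $\psi(gv)/\psi(g/2)$ converges locally uniformly along a subsequence. The limit $A$ is a real entire function with $A(\frac12)=1$ and
\[
-(\log A)''(v)=2a+\sum_{i\in\Z}(v-t_i)^{-2},\qquad 2a=\lim_{J\to\infty}\lim c_J\ge0.
\]
So $A$ has the form \eqref{eq:LP}.

We now return to the variable $x$. Since $u(X(z))/g\to z$ locally uniformly,
\[
\Psi(z):=\frac{\psi(X(z))}{\psi(X(1/2))}\to A(z).
\]
The rescaled zeros $z_i=X^{-1}(x_i)$ satisfy $z_{j+i}\to t_i$, and the intervals $X^{-1}(I)$ exhaust $\R$.

\subsection{Step 2: Identification of the limit}
Let $\sigma$ be the image of $p^2d\mu$ under $X^{-1}$, divided by $\ell_j\psi(X(1/2))^2$. On $X^{-1}(I)$ it has density $e^{O(\ep)}\Psi^2$. By \eqref{eq:orth},
\[
\int_{\R\setminus[0,1]}\frac{d\sigma}{t(t-1)}=\int_0^1\frac{d\sigma}{t(1-t)}=O(1).
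\]
So the measures $(1+t^2)^{-1}d\sigma$ have bounded mass. Along a subsequence they converge weakly on $\R\cup\{\infty\}$ to $(1+t^2)^{-1}A^2dt+\beta\delta_\infty$, for some $\beta\ge0$. In the limit, \eqref{eq:orth} becomes \eqref{eq:limorth}. Proposition \ref{prop:rigid} now gives
\[
A(z)=\sin\pi z,\qquad t_i=i,\qquad\beta=0.
\]
Define $\rho_i$ by $1/\rho_i=\int(t-z_i)^{-2}d\sigma$. Then
\begin{equation}\label{eq:ei}
e_i^{[j]}(z)=\pm\frac{\sqrt{\rho_i}\,\Psi(z)}{z-z_i},
\end{equation}
with a sign independent of $i$. Since $\beta=0$, we have $1/\rho_{j+i}\to\int\sin^2(\pi t)(t-i)^{-2}dt=\pi^2$. This proves (C1).

\subsection{Step 3: The sine kernel}
The sum in (C2) does not depend on the orthonormal basis, so it equals $\sum_ie_i^{[j]}(z)e_i^{[j]}(z')$. We have $\sum_{i\in\Z}\sinc(z-i)\sinc(z'-i)=\sinc(z-z')$. By (C1) and \eqref{eq:ei}, it remains to prove that
\begin{equation}\label{eq:tail}
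\limsup\sum_{|z_i|\ge y}\frac{\rho_i}{z_i^2}\ll\frac1y\qquad(y\ge1).
\end{equation}
The functions $\sqrt{\rho_i}/(t-z_i)$ are orthonormal in $L^2(\sigma)$. Let $\zeta$ be the point on the imaginary axis at height $y$, and put
\[
m=\int\frac{d\sigma}{t-\zeta},\qquad V=\int\frac{d\sigma}{t^2+y^2}.
\]
The first relation in \eqref{eq:orth} gives $\int(t-\zeta)^{-1}(t-z_i)^{-1}d\sigma=m/(\zeta-z_i)$. By Bessel's inequality and $|m|\ge\Im m=yV$,
\[
\sum_i\frac{\rho_i}{z_i^2+y^2}\le\frac V{|m|^2}\le\frac1{y^2V}.
\]
Since $V\to\int\sin^2(\pi t)(t^2+y^2)^{-1}dt\gg1/y$, we obtain \eqref{eq:tail}, and hence (C2).

\subsection{Step 4: Delocalization}
By (C2) with $z'=\bar z$, the functions $p_k^{[j]}$, $k\le n$, are locally uniformly bounded. Suppose that (C3) fails. Then along a subsequence, and for suitable $k\le n$, we have $p_k^{[j]}\to f\not\equiv0$. The function $f$ is real entire, and $|f(z)|^2\le\sinc(z-\bar z)\le e^{2\pi|\Im z|}$. Also $\int f^2\le1$ by Fatou's lemma, and $f$ has only real zeros by Hurwitz's theorem.

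By the Paley--Wiener theorem, $f$ has positive exponential type. We use the Cartwright--Levinson theorem \cite[Lecture 17]{Levin}: a real entire function of exponential type $\theta>0$ that is bounded on $\R$ has $(\theta/\pi+o(1))r$ zeros of modulus at most $r$ in each of the half-planes $\pm\Re z>0$. So $f$ has infinitely many zeros on each half-line.

Let $t',t''$ be two zeros of $f$, where $t'=t''$ is allowed if that zero is multiple. They are limits of two distinct rescaled zeros of $p_k$. Apply the second relation in \eqref{eq:orth} to $p_k$ and these two zeros. The measure $p_k^2d\mu$ has mass one, so the tails are uniformly small, and in the limit
\[
\int\frac{f(t)^2\,dt}{(t-t')(t-t'')}=0.
\]
This excludes $t'=t''$, so all zeros are simple. By Hadamard's theorem, a translate of $f$ has the form \eqref{eq:LP}. It satisfies \eqref{eq:limorth} with $\beta=0$. By Proposition \ref{prop:rigid} it is a sine, which contradicts $f\in L^2(\R)$. This proves (C3).

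\subsection{Step 5: The local bound}
We may assume that $R$ is a half-integer. Let $P=\sum\eta_ie_i$. By \eqref{eq:ei}, $P^{[j]}=\pm\Psi H$ and $(P^+)^{[j]}=\pm\Psi H^+$, where
\[
H(z)=\sum_i\frac{\eta_i\sqrt{\rho_i}}{z-z_i},\qquad H^+(z)=\sum_i\frac{|\eta_i|\sqrt{\rho_i}}{z-z_i}.
\]
Let $t\in[\frac15,\frac25]$ and $t'=t+\frac25$. No $z_i$ lies in $(0,1)$, so
\[
H^+(t)-H^+(t')=\frac25\sum_i\frac{|\eta_i|\sqrt{\rho_i}}{|t-z_i||t'-z_i|}.
\]
By (C1), eventually $|t'-z_i|\ll_R|z-z_i|$ for all $i$ and all $|z|=R$. Hence
\[
|H(z)-H(t)|\ll_RH^+(t)-H^+(t').
\]
Since $\Psi(z)\to\sin\pi z$, it follows that for $|z|=R$,
\[
|P^{[j]}(z)|\ll_R|P^{[j]}(t)|+|(P^+)^{[j]}(t)|+|(P^+)^{[j]}(t')|.
\]
We square this and integrate over $t$. For every real polynomial $P$ we have $\int_0^1(P^{[j]})^2dt\le e^\ep\int_{x_j}^{x_{j+1}}P^2d\mu$. The maximum principle now gives (C4), and Theorem \ref{thm:local} is proved. \qed

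\section{Proofs of Lemmas \ref{lm:regular} and \ref{lm:classes}}\label{sec:cover}

Both proofs use the following observation.

\begin{lemma}\label{lm:cut}
Let $\varphi$ be convex on an interval of length $U$, and suppose that $\varphi'$ varies by at most $V$. Then the interval can be cut into at most $1+2\sqrt{UV/\ep}$ pieces, on each of which $\varphi$ is within $\ep$ of an affine function.
\end{lemma}

\begin{proof}
Cut at steps of length $\sqrt{\ep U/V}$. Cut also wherever $\varphi'-\inf\varphi'$ passes a positive multiple of $\sqrt{\ep V/U}$. On each piece, the length times the oscillation of $\varphi'$ is at most $\ep$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:regular}]
By a diagonal argument it suffices to treat a fixed $\ep$. Take $M=o(n)$ intervals from (H) that are $\ep/4$-flat.

On an interval of type (F1), choose $c$ far to the left of the interval and of all the zeros. Then $S=\emptyset$. If $c$ is far enough, the affine function in (F1) is within $\ep/4$ of a function $a'\log|x-c|+b'$. This provides a suitable $\Gamma$.

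For the intervals of type (F2) take $c=0$, and consider those on the positive axis. The function $\varphi(u)=2\sum_{x_i\le0}\log(e^u+|x_i|)$ is convex, and $0\le\varphi'\le2(n+1)$. In the variable $u=\log x$, our intervals do not overlap and have length at most one. By Lemma \ref{lm:cut} and the Cauchy--Schwarz inequality, they can be cut into $M+O(\sqrt{Mn/\ep})$ pieces on which $\varphi$ is within $\ep/4$ of an affine function. With $O(M/\ep)$ further cuts, each piece has $u$-length at most $\ep/2$. On each piece, $\log w+\varphi$ is within $\ep/2$ of an affine function of $\log x$, which again provides $\Gamma$. The negative axis is treated in the same way.

We have obtained $o(n)$ pieces. In each of them, every zero other than the first $L$ and the last $L$ has an $\ep$-regular index.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:classes}]
We use two classical inequalities for a real polynomial $P$ of degree at most $n$. First, for any interval $J$,
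\[
\max_JP^2\le(n+1)^2|J|^{-1}\int_JP^2dx.
\]
Second, $|P(t)|\le T_n(|t|)\max_{[-1,1]}|P|$ for real $|t|\ge1$, where the Chebyshev polynomial satisfies $T_n(t)\le\min((2t)^n,t^{n^2})$ for $t\ge1$. We also have $\int xe_i^2d\mu=x_i$ by \eqref{eq:orth}.

Fix $\ep>0$. By continuity, any fixed compact interval is a finite union of $\ep$-flat intervals. By symmetry, it is enough to cover the large positive zeros.

\emph{The class $\CA$.} Choose $x_*\ge1$ such that $q(u)=Q(e^u)$ is convex and increasing for $u\ge\log x_*$. Let $b=x_n$ be the largest zero, and let $N=n+1$. We may assume that $b\ge2ex_*$. Since $w$ decreases on $[x_*,\infty)$, the two inequalities applied on $[x_*,y]$ give
\begin{equation}\label{eq:growth}
e_n(x)^2\le\frac{2N^2}{y\,w(y)}\min\Big\{(8x/y)^{2n},\,(x/y)^{8n^2}\Big\}\qquad(x\ge y\ge2x_*).
\end{equation}
Taking $x=y$, we see that the probability density $e_n^2w$ is at most $4N^2/b$ on $[b/2,\infty)$. Thus it gives mass at least $1/2$ to the set $|x-b|\ge b/(16N^2)$. Its mean is $b$, so
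\begin{equation}\label{eq:mean}
\int_b^\infty(x-b)e_n^2w\,dx\ge\frac b{64N^2}.
\end{equation}

Let $H=Q(b)-Q(b/e)$. By convexity, $w(x)\le w(b/e)e^{-2H}(x/b)^{-2H}$ for $x\ge b$. Suppose that $H\ge10N$. Then \eqref{eq:growth} with $y=b/e$ bounds the integral in \eqref{eq:mean} by $O(bN^2e^{-10N})$. This is impossible for large $n$, so $H\le10N$.

Next let $\kappa$ be the left derivative of $q$ at $\log b$, so that $w(x)\le w(b)(x/b)^{-2\kappa}$ for $x\ge b$. By \eqref{eq:growth} with $y=b$, the same integral is at most
\[
2N^2b\int_1^\infty(t-1)t^{8n^2-2\kappa}dt.
\]
Comparison with \eqref{eq:mean} gives $\kappa\ll n^2$.

From $H\le10N$ and convexity we get $q'\le10N$ on $(\log x_*,\log b-1)$, and $q'(\log b-d)\le10N/d$ for $0<d\le1$. In particular, $Q(b)\le10N\log b+O(1)$. By (A2), this forces $\log b=o(n)$.

Now apply Lemma \ref{lm:cut} to $2q$ on the three intervals into which $\log b-1$ and $\log b-n^{-1/2}$ divide $[\log x_*,\log b]$. The products $UV$ are $o(n^2)$, $O(n^{3/2})$ and $O(n^{3/2})$, respectively. After cutting also at the integers, we have covered $[x_*,b]$ by $o(n)$ intervals of type (F2).

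\emph{The class $\CB$.} Let $y=n^{1/\lambda}$. By (B1), $w\ge e^{-Cn}$ on $[-y,y]$. Hence, for $|x|=ty$ with $t\ge1$,
\[
e_i(x)^2w(x)\le e^{C'n}(2t)^{2n}e^{-cnt^\lambda}
\]
with constants $C',c>0$. For a large constant $K$ this gives $\int_{|x|>Ky}|x|e_i^2d\mu\le y$. Therefore $|x_i|\le(K+1)y$ for all $i$.

Fix $M$, and let $I_k=[(Mk)^{1/\lambda},(M(k+1))^{1/\lambda}]$. Then $O(n/M)$ of these intervals cover the positive zeros. As $k\to\infty$, we have $|I_k|\sim(M/\lambda)x^{1-\lambda}$ uniformly for $x\in I_k$. A second difference of step $mh$ is a sum of $m^2$ second differences of step $h$ taken inside the same interval. So by (B2), all second differences of $Q$ inside $I_k$ tend to zero uniformly as $k\to\infty$.

The largest of these differences bounds the distance from $Q$ to its chord on $I_k$. To see this, center a difference at a point of maximal distance and let it reach the nearer endpoint. Hence $I_k$ is $\ep$-flat for large $k$, and $O(n/M)+O_{M,\ep}(1)$ flat intervals suffice. As $M$ is arbitrary, (H) follows.
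\end{proof}

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:prob}

Consider the statement
\begin{equation}\label{eq:LLN}
\frac1n\sum_{k=0}^n\Big(\xi_k^2\mathbf 1_{|\xi_k|>B}-\E\big[\xi_k^2\mathbf 1_{|\xi_k|>B}\big]\Big)\to0\quad\text{a.s., for every integer }B\ge0.
\end{equation}
Under either assumption of Theorem \ref{thm:main}(b), it holds by the strong law of large numbers. Under \eqref{eq:UI} alone the convergence holds in $L^1$, so every subsequence has a further subsequence along which \eqref{eq:LLN} holds. Since $\Delta_n$ is bounded, it suffices to prove that $\Delta_n\to0$ almost surely along any subsequence on which \eqref{eq:LLN} holds. We work along such a subsequence.

Let $G(z)=\sum_{i\in\Z}\gamma_i\sinc(z-i)$, where the $\gamma_i$ are independent standard Gaussians. This is a random entire function, stationary under real shifts, with covariance $\sinc(z-z')$. For $R>1$, let $\mathcal H_R$ be the space of functions analytic in $|z|<R$ and real on $(-R,R)$, with the topology of locally uniform convergence.

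\begin{lemma}\label{lm:empirical}
Let $\ep_n\to0$, and let $\CJ=\CJ_n$ be deterministic sets of $\ep_n$-regular indices with $|\CJ|\gg n$. Then, almost surely, the empirical measure of the functions $P_n^{[j]}$, $j\in\CJ$, converges weakly on $\mathcal H_R$ to the law of $G$.
\end{lemma}

\begin{proof}
Write $\xi=(\xi_0,\dots,\xi_n)$. By \eqref{eq:LLN}, $\int P_n^2d\mu=|\xi|^2=O(n)$ almost surely. By \eqref{eq:sieve} and Montel's theorem, the empirical measures are almost surely tight.

To identify the limit, let $\Lambda(F)=\sum_l\theta_lF(t_l)$ be a finite sum with rational $\theta_l$ and rational $t_l\in(0,1)$. Write $\Lambda(P_n^{[j]})=\langle v_j,\xi\rangle$. Let $\varphi$ be the sine or the cosine, and put
\[
\Phi(y)=\frac1{|\CJ|}\sum_{j\in\CJ}\varphi(\langle v_j,y\rangle),\qquad y\in\R^{n+1}.
\]
There are countably many such $\Lambda$, and their characteristic functions determine a law on $\mathcal H_R$. So it is enough to prove that $\Phi(\xi)\to\E\varphi(\Lambda G)$ almost surely.

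By (C2) and (C3), $|v_j|^2\to\E(\Lambda G)^2$ and $\|v_j\|_\infty\to0$, uniformly in $j\in\CJ$. By \eqref{eq:UI} and Lindeberg's theorem, $\E\Phi(\xi)\to\E\varphi(\Lambda G)$.

By \eqref{eq:sieve}, $\sum_j\langle v_j,y\rangle^2\ll|y|^2$ for all $y$. Hence $\Phi$ is $O(n^{-1/2})$-Lipschitz, and $\Phi(y)+C|y|^2/n$ is convex for a suitable constant $C$. We use Talagrand's inequality \cite{Tal}: if $Y$ has independent coordinates in $[-B,B]$, and $f$ is convex and $\theta$-Lipschitz on this cube, then
\[
\P(|f(Y)-\E f(Y)|\ge t)\le C_0\exp\big(-c_0t^2/(B\theta)^2\big)
\]
with absolute constants $C_0,c_0>0$. Let $\xi^B$ have coordinates $\xi_k\mathbf 1_{|\xi_k|\le B}$. We apply the inequality to $\Phi(y)+C|y|^2/n$ and to $C|y|^2/n$. Both are $O_B(n^{-1/2})$-Lipschitz on the cube. By the Borel--Cantelli lemma, $\Phi(\xi^B)-\E\Phi(\xi^B)\to0$ almost surely.

Finally, the Lipschitz bound and \eqref{eq:LLN} give
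\[
\limsup|\Phi(\xi)-\Phi(\xi^B)|\ll\delta_B^{1/2}\quad\text{a.s.},\qquad\E|\Phi(\xi)-\Phi(\xi^B)|\ll\delta_B^{1/2}.
\]
Letting $B\to\infty$ completes the proof.
\end{proof}

Let $Z(F)$ be the number of sign changes of $F$ in $(0,1)$. Let $Z_Y(F)$ be the number of non-real zeros of $F$ with $0<\Re z<1$ and $|\Im z|<Y$. Both are set to $0$ for $F\equiv0$. They are lower semicontinuous on $\mathcal H_{Y+2}$, the second by Hurwitz's theorem.

\begin{lemma}\label{lm:gauss}
We have $\E Z(G)=1/\sqrt3$ and $\lim_{Y\to\infty}\E Z_Y(G)=1-1/\sqrt3$.
\end{lemma}

\begin{proof}
The real zeros of $G$ are almost surely simple, and Rice's formula gives their density as $\pi^{-1}\sqrt{-\sinc''(0)}=1/\sqrt3$; see \cite{AW}.

By stationarity, $U(y)=\E\log|G(x+iy)|$ does not depend on $x$. It is therefore convex, and the mean zero counting measure of $G$ is $(2\pi)^{-1}dx\otimes U''$. For a centered complex-valued Gaussian variable $\zeta$ we have $\E\log|\zeta|=\frac12\log\E|\zeta|^2+O(1)$, with an absolute constant. Hence
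\[
U(y)=\tfrac12\log\sinc(2iy)+O(1)=\pi|y|+O(\log(2+|y|)).
\]
So $U''$ has total mass $2\pi$, and on average $G$ has exactly one zero in the strip $0<\Re z<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Take $\ep_n$ from Lemma \ref{lm:regular}. Fix $m$, and divide $\{0,\dots,n\}$ into $m$ blocks of consecutive indices of nearly equal size. Apply Lemma \ref{lm:empirical} to the regular indices of each block.

Different $j$ correspond to the disjoint strips $x_j<\Re x<x_{j+1}$. By lower semicontinuity and Lemma \ref{lm:gauss}, almost surely:
\begin{itemize}
\item the gaps of each block contain at least $n/(m\sqrt3)-o(n)$ real roots of $P_n$;
\item $P_n$ has at least $(1-1/\sqrt3)n-o(n)$ non-real roots, as we see by letting $Y\to\infty$.
\end{itemize}
In particular, $P_n\not\equiv0$ for large $n$, so it has at most $n$ roots. Hence all these lower bounds are equalities up to $o(n)$, and only $o(n)$ real roots lie elsewhere.

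Any interval contains the gaps of some blocks entirely, and meets the gaps of at most two other blocks. Thus $\limsup\Delta_n\ll1/m$ almost surely, and we let $m\to\infty$. No step used that $\mu$ is independent of $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{The growth threshold}
Put $q=e^{-1/\tau}$ and $x=\sinh u$, so that $d\mu=e^{-2\tau u^2}\cosh u\,du$. The orthogonal polynomials are the $q^{-1}$-Hermite polynomials \cite{AFW},
\[
h_n(\sinh u)=\sum_{k=0}^n\binom nk_{\!q}(-1)^kq^{k(k-n)}e^{(n-2k)u}.
\]
We include the short verification. The sum is invariant under $e^u\mapsto-e^{-u}$, so it is a polynomial in $\sinh u$ of degree $n$. It has the parity of $n$. Gaussian integration and the $q$-binomial theorem show that $\int h_n(\sinh u)e^{lu-2\tau u^2}du$ is a multiple of $\prod_{i=0}^{n-1}(1-q^{i+(l-n+1)/2})$. This vanishes for $l=n-1,n-3,\dots,1-n$. Together with parity, it gives $\int h_nx^md\mu=0$ for $m<n$.

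Fix $\delta>0$, and put $y=\tau u-n/2$. Completing the square, we find that $h_n(\sinh u)$ is a constant multiple of
\[
e^{\tau u^2}\sum_{k=0}^n\binom nk_{\!q}(-1)^ke^{-(k+y)^2/\tau}.
\]
The $q$-binomial coefficients are at most $\prod_{i\ge1}(1-q^i)^{-1}$, and they tend to this value as $k,n-k\to\infty$. Hence, uniformly for $|\Re u|\le(1-\delta)n/(2\tau)$ and $|\Im u|\le1$, the last sum is a constant multiple of $o(1)$ plus
\[
\sum_{k\in\Z}(-1)^ke^{-(k+y)^2/\tau}=2\sqrt{\pi\tau}\,e^{-\pi^2\tau/4}\sum_{m\ge0}e^{-\pi^2\tau m(m+1)}\cos((2m+1)\pi y).
\]
The last identity is Poisson summation. Put $\eta=e^{-2\pi^2\tau}$. For $|\Im\pi y|\le1$ we obtain, with nonzero constants $c_n$,
\begin{align*}
h_n(\sinh u)&=c_ne^{\tau u^2}\big(\cos\pi y+O(\eta)+o(1)\big),\\
h_{n+1}(\sinh u)&=c_{n+1}e^{\tau u^2}\big(\sin\pi y+O(\eta)+o(1)\big).
\end{align*}
Here the implied constants are absolute, and $o(1)$ refers to $n\to\infty$ with $\tau$ fixed.

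Let $u,v$ lie in the complex disc of radius $1/(\pi\tau)$ about a real point in this range. By the Christoffel--Darboux formula,
\[
K_n(\sinh u,\sinh v)=C_ne^{\tau(u^2+v^2)}\,\frac{\sin(\pi\tau(u-v))}{\sinh\frac{u-v}2\,\cosh\frac{u+v}2}\,\big(1+E(u,v)\big).
\]
The error in the numerator vanishes for $u=v$, so $E$ is analytic and $E=O(\eta)+o(1)$. By Cauchy's estimates, for real $u$,
\[
\partial_u\partial_v\log K_n(\sinh u,\sinh v)\big|_{v=u}=\frac{\pi^2\tau^2}3+\frac1{12}-\frac1{4\cosh^2u}+O(\tau^2\eta)+o(1).
\]
By the Kac--Rice formula \cite{EK}, the mean density of real roots in the variable $u$ is $1/\pi$ times the square root of this expression. We integrate over $|u|\le(1-\delta)n/(2\tau)$, where the term with $\cosh u$ contributes only $O(1)$. Letting $n\to\infty$ and then $\delta\to0$ proves (a). \qed

\subsection{The regularity threshold}
We add narrow bumps at most of the zeros of $p_{n+1}$, and repeat this along a sparse sequence of degrees. The parameters $M$, $K$ (large) and $\theta$ (small) are chosen in this order and depend only on $\delta$. Fix a continuous $b\ge0$ supported in $[0,1]$ with integral one, and put $H=1+K\|b\|_\infty/\theta$.

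\emph{One step.} Let $w_0=h_0e^{-2x^2}$, where $h_0$ is continuous, $1\le h_0\le H$, and $h_0=1$ outside some interval $[-R,R]$. The notation of Section \ref{sec:method} now refers to $w_0$ and a large $n$. By Lemmas \ref{lm:classes} and \ref{lm:regular}, all but $o(n)$ indices are $\ep_n$-regular.

For these indices, (C2) gives $\ell_jK_n(x_j,x_j)w_0(x_j)\to1$. The function $K_n(x,x)$ is at most its counterpart for the Hermite weight $e^{-2x^2}$, which is $O_R(\sqrt n)$ on $[-R,R]$. So only $o(n)$ gaps meet $[-R,R]$. Let $\CJ$ be the set of regular $j\notin M\Z$ for which $[x_j,x_{j+1}]$ is disjoint from $[-R,R]$. Then $|\CJ|=(1-1/M-o(1))n$. Define $w_1=h_1e^{-2x^2}$, where
\[
h_1(x)=h_0(x)\Big(1+\frac K\theta\sum_{j\in\CJ}b\Big(\frac{x-x_j}{\theta\ell_j}\Big)\Big).
\]
Again $h_1$ is continuous and $1\le h_1\le H$.

Let $P=\sum\eta_ie_i$. By (C1), $P^{[j]}(0)^2=(1+o(1))\eta_j^2$. For $0\le t\le\theta$ we have
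\[
P^{[j]}(t)^2=P^{[j]}(0)^2+O\Big(\theta\sup_{|z|\le1}|P^{[j]}(z)|^2\Big).
\]
Summing over $j$ with the help of \eqref{eq:sieve}, we get
\[
\int P^2w_1\,dx=\sum_i\eta_i^2+K\sum_{j\in\CJ}\eta_j^2+O(K\theta+o(1))\sum_i\eta_i^2.
\]
Choose $\theta$ so small that the last term is at most $\frac12\sum\eta_i^2$ in modulus for large $n$.

Now let $P$ be the Gaussian random polynomial of degree $n$ for the weight $w_1$. The covariance matrix of $(\eta_i)$ is the inverse of the matrix of this quadratic form. So it lies between $\frac23\Sigma$ and $2\Sigma$, where $\Sigma$ is diagonal with entries $1/(1+K)$ on $\CJ$ and $1$ elsewhere. For $j\in\CJ$, the function $F=P^{[j]}$ therefore satisfies
\[
\E F(0)^2\ll K^{-1},\qquad\E F'(0)^2\gg M^{-2},\qquad\E\sup_{|z|\le1}|F(z)|^2\ll1.
\]
For the second bound, apply (C1) to the index $j+i\in M\Z$ with $1\le i<M$, and use $|\sinc'(-i)|=1/i$. The third bound follows from (C2) and Cauchy's formula.

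Put $t=K^{-1/4}$. Then $F(\pm t)\mp tF'(0)$ has $L^2$ norm $O(t^2)$. Hence $F(t)F(-t)<0$ with probability $1-O(M\sqrt t)$. The intervals $[x_j-t\ell_j,x_j+t\ell_j]$, $j\in\CJ$, are disjoint by (C1). If $M$ and then $K$ are large enough, the expected number of these intervals at whose endpoints $P$ has opposite signs exceeds $(1-\delta)n$.

\emph{Iteration.} This expectation depends continuously on the moments of the weight up to order $2n$. So there is $R_1>R+1$ such that $h_1=1$ outside $[-R_1,R_1]$, and such that the strict inequality persists under any change of $h_1$ outside $[-R_1,R_1]$ with values in $[1,H]$. We repeat the step with $h_1$, $R_1$ and a larger degree, and continue indefinitely, starting from $h_0\equiv1$.

The functions so obtained stabilize on compact sets to a continuous $h$ with $1\le h\le H$. For $Q=x^2-\frac12\log h$ we have $\E N_n(\R)\ge(1-\delta)n$ for infinitely many $n$. This proves (b). \qed

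\end{document}
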